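\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp large time expansions]{Sharp large time expansions for the Schr\"odinger equation with complex-valued potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ in $\R^3$, with $V$ complex and $O(\jb x^{-\rho})$, $\rho>2$. We expand $e^{-itH}$ as $t\to+\infty$ between weighted $L^2$ spaces, allowing positive resonances and a zero energy singularity of any finite order. The required decay and weights are optimal for positive resonances of every order, and for zero singularities of order at most two. The usual non-degeneracy hypotheses are shown to be equivalent to boundedness of the evolution. For $V=O(e^{-c|x|^\beta})$, no spectral hypothesis is needed exactly when $\beta\ge1/2$.
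\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider, for large positive times, the solution $u(t)=e^{-itH}u_0$ of
\[
i\partial_tu=Hu,\qquad u(0)=u_0,\qquad H=-\Delta+V\ \text{ on }\R^3,
\]
where $V$ is complex-valued and
\begin{equation}\label{V}
|V(x)|\le C\jb x^{-\rho},\qquad\rho>2 .
\end{equation}
Complex potentials model absorption and gain. Unlike real ones, they can produce resonances at positive energies, and a zero eigenvalue can give more than a double pole in $\sqrt z$.

For real $V$, expansions in weighted $L^2$ spaces go back to Jensen and Kato \cite{JK}. Murata \cite{Mu} obtained expansions of any order, with or without singular points, for a much wider class of equations with sufficiently decaying coefficients. Threshold singularities in $L^p$ estimates were studied in \cite{ES,Ya,Be}. In particular, for real $V$ Beceanu \cite{Be} obtains $L^1\to L^\infty$ expansions for $\rho>4$ (zero resonance) and $\rho>6$ (zero eigenvalue), and $t^{-1/2}$ bounds in Lorentz spaces for $\rho>2$ and $\rho>4$ respectively. See \cite{GY} for higher order expansions in the regular case. For complex potentials without positive resonances see \cite{Go,Wa1}. Positive resonances are allowed in \cite{Wa2} under an analyticity assumption, and in the spectral theory of \cite{FF,BFN}.

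The closest work is that of Aafarani \cite{Aa}. She treats \eqref{V} under three non-degeneracy hypotheses (H1)--(H3). Her main theorem gives a remainder $o(t^{-1/2})$ from $L^{2,s}$ to $L^{2,-s}$ for $\rho>5$, $s>5/2$, and a remainder $o(t^{-3/2})$ for $\rho>7$, $s>7/2$.

Our aim is to find which of these assumptions are really needed. We replace (H1)--(H3) by finiteness of the orders of the real singularities, and obtain a remainder $o(t^{-\alpha})$ for any $\alpha\ge0$ (Theorem \ref{main}). In the setting of \cite{Aa} the conditions become
\[
\begin{array}{c|c|c}
\text{remainder}&\text{\cite{Aa}}&\text{Theorem \ref{main}}\\\hline
o(1)&-&\rho>2,\ s>1/2\\
o(t^{-1/2})&\rho>5,\ s>5/2&\rho>5/2,\ s>1\\
o(t^{-3/2})&\rho>7,\ s>7/2&\rho>4,\ s>5/2
\end{array}
\]
and each inequality in the last two lines of the right column is necessary (Theorem \ref{sharp}). Without positive resonances, $o(t^{-1/2})$ needs only $\rho>2$, $s>1/2$, even if zero is an eigenvalue. To our knowledge these optimal exponents are new also for real $V$. We show further that the spectral hypothesis is necessary (Theorem \ref{nec}), and we determine when it is automatic (Theorem \ref{pav}). One point is left open: for a zero singularity of order at least three we prove the expansion, but not the optimality of our exponents.

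We write resolvent kernels as Laplace transforms of measures. This Wiener algebra method comes from \cite{BG,Be}; see also \cite{RS}. The reduction to a matrix plays the role of the Grushin problem of \cite{Wa2,Aa}, but we use no Jordan forms. The exponent $1/2$, and the use of quasi-analyticity, are due to Pavlov \cite{Pa}. He proved finiteness of the discrete spectrum for such decay, and sharpness on the half-line with a complex boundary condition. Eigenvalues accumulating at positive energies in $\R^d$ were constructed in \cite{Bo}, and one-dimensional resonances of order two in \cite{KLV}.

Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} treat the resolvent at zero and at positive resonances. Section \ref{s5} proves the expansion in time, and Section \ref{s6} contains the counterexamples.

\medskip\noindent\textbf{Notation.} We put $L^{2,s}=\jb x^{-s}L^2$ and $\B(s)=\mathcal B(L^{2,s},L^{2,-s})$. The pairing $(f,g)=\int fg$ is bilinear, and $^T$ denotes transposition. An estimate holds \emph{locally} if it holds in $\mathcal B(L^2)$ after multiplication on both sides by the indicator of an arbitrary ball. Near a given point $k_0$ we write $\kappa=|k-k_0|$.

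\section{Assumptions and formulation of the main results}\label{s2}

\subsection{The operator}
For $z=k^2$, $\Im k>0$, let $R(k)=(H-k^2)^{-1}$. The free resolvent $G(k)$ has kernel $e^{ik|x-y|}/4\pi|x-y|$, which makes sense for $\Im k\ge0$. Let $\sigma_d^+$ be the set of discrete eigenvalues with $\Im z\ge0$, and $\Pi_z$ their Riesz projections. For $k_0\ge0$ set
\[
\cM(k_0)=\{\phi:\ \phi=O(\jb x^{-1}),\ \phi=-G(k_0)V\phi\}.
\]
By the usual bootstrap this is the space of resonant states of \cite{Aa}. If $k_0>0$ and $\cM(k_0)\ne0$, then $k_0^2$ is an (outgoing) \emph{positive resonance}. Recall that $\Ker H=\{\phi\in\cM(0):\int V\phi=0\}$; see \cite{JK}. Zero is a resonance if $\cM(0)\neq\Ker H$. We put
\[
B_{k_0}(\phi,\phi')=\iint e^{ik_0|x-y|}(V\phi)(x)(V\phi')(y)\,dx\,dy .
\]

\begin{defi}
The order $m(k_0)$ of $k_0\ge0$ is the least integer $m\geq0$ such that, on the ray $k=k_0+\kappa e^{i\pi/4}$, $R(k)$ exists for small $\kappa$ and is locally $O(\kappa^{-m})$. If there is no such integer, $m(k_0)=\infty$. We set $\nu(k_0)=m(k_0)$, except that $\nu(0)=m(0)-1$ when $m(0)\ge2$. Finally
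\[
\mu=\sup_{k_0>0}m(k_0),\qquad m_0=m(0),\qquad\nu=\nu(0).
\]
\end{defi}

\subsection{Hypotheses}
Our only spectral hypothesis is

\smallskip\noindent\textbf{Hypothesis (F):} $\mu<\infty$ and $m_0<\infty$.

\smallskip\noindent We compare it with

\smallskip\noindent\textbf{Hypothesis (ND):} $B_{k_0}$ is non-degenerate on $\cM(k_0)$ for every $k_0>0$, and $(\cdot,\cdot)$ is non-degenerate on $\Ker H$.

\smallskip
Hypotheses (H1)--(H3) of \cite{Aa} consist of (ND), finiteness of the set of positive resonances, and a condition on Jordan blocks. We need neither of the last two. By the next theorem, (ND) means exactly that $\mu\le1$ and $m_0\le2$.

\subsection{Main results}
\begin{thm}\label{res}
Assume \eqref{V}. The following statements hold locally.
\begin{enumerate}
\item[(a)] $m(k_0)=0$ if and only if $\cM(k_0)=0$.
\item[(b)] For $k_0>0$, $m(k_0)\le1$ if and only if $B_{k_0}$ is non-degenerate on $\cM(k_0)$. Then $(z-k_0^2)R\to\sum_i(\cdot,\phi_i)\phi_i$, for any basis with $B_{k_0}(\phi_i,\phi_j)=8\pi ik_0\delta_{ij}$.
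\item[(c)] $m_0=1$ if and only if zero is a resonance and not an eigenvalue. Then $kR\to i(\cdot,\phi)\phi$, where $\phi\in\cM(0)$ and $\int V\phi=2\sqrt\pi$. Moreover $m_0\le2$ if and only if $(\cdot,\cdot)$ is non-degenerate on $\Ker H$. Then $k^2R\to-P_0$, where $P_0=\sum_i(\cdot,\phi_i)\phi_i$ for any basis of $\Ker H$ with $(\phi_i,\phi_j)=\delta_{ij}$.
\item[(d)] Let $m=m(k_0)<\infty$ and $\rho>\nu(k_0)+1$. For $-m<a<\rho-1-2\nu(k_0)$,
\[
R(k)=\sum_{-m\le n<a}(k-k_0)^nA_n(k_0)+O(\kappa^a),\qquad k\to k_0,\ \Im k\ge0 .
\]
\end{enumerate}
\end{thm}

At a positive resonance $\lambda_j$ we write the polar part of this expansion as $\sum_{n}P_{j,n}(z-\lambda_j)^{-n}$. The following is our main result.

\begin{thm}\label{main}
Assume \eqref{V} and (F). Let $\alpha\ge0$ and
\begin{equation}\label{cond}
\begin{aligned}
\rho&>\max\{2,\ \alpha+2\mu,\ 2\alpha+2\nu-1\},\\
s&>\max\{\tfrac12,\ \alpha,\ \alpha+\mu-\tfrac12,\ 2\alpha+\nu-\tfrac32\}.
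\end{aligned}
\end{equation}
Then $\sigma_d^+$ and the set $\{\lambda_j\}$ of positive resonances are finite. In $\B(s)$, as $t\to+\infty$,
\begin{equation}\label{exp}
\begin{aligned}
e^{-itH}={}&\sum_{z\in\sigma_d^+}e^{-itH}\Pi_z-\sum_je^{-it\lambda_j}\sum_{n=1}^{\mu}\frac{(-it)^{n-1}}{(n-1)!}P_{j,n}\\
&-\sum_{-m_0\le n\le2\alpha-2}\frac{(-it)^{-1-n/2}}{\Gamma(-n/2)}A_n(0)+o(t^{-\alpha}).
\end{aligned}
\end{equation}
Here $(-it)^\gamma=e^{-i\pi\gamma/2}t^\gamma$, and the terms with even $n\ge0$ vanish.
\end{thm}

Below, $\Pi$ denotes a finite sum of Riesz projections of discrete eigenvalues.

\begin{thm}\label{nec}
Assume only \eqref{V}.
\begin{enumerate}
\item[(a)] If $e^{-itH}(1-\Pi)=O(t^p)$ locally, for some $\Pi$ and some integer $p\ge0$, then $\mu\le p+1$ and $m_0\le2p+2$.
\item[(b)] $e^{-itH}(1-\Pi)$ is bounded in $\B(s)$ on $t\ge0$, for some $\Pi$ and some $s$, if and only if (ND) holds. In that case, for every $s>1/2$,
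\[
e^{-itH}=\sum_{z\in\sigma_d^+}e^{-itH}\Pi_z+P_0-\sum_je^{-it\lambda_j}P_{j,1}+o(1)\quad\text{in }\B(s).
\]
\end{enumerate}
\end{thm}

For the negative results we use a notion weaker than \eqref{exp}. We say that $H$ has an \emph{expansion of order $\alpha$} if, up to $o(t^{-\alpha})$, $e^{-itH}$ is a finite sum of terms $e^{-itz}t^nC$ ($z\in\C$, $n\in\mathbb N$) and $t^{n+1/2}C$ ($n\in\mathbb Z$), with constant operators $C$.

\begin{thm}\label{pav}
\begin{enumerate}
\item[(a)] If $V=O(e^{-c|x|^{1/2}})$ for some $c>0$, then (F) holds. Hence \eqref{exp} holds for all $\alpha\geq0$ and all $s$ as in \eqref{cond}, with no spectral hypothesis.
\item[(b)] For each $0<\beta<1/2$ there is a radial $V=O(e^{-c|x|^\beta})$ with $m(1)=\infty$. This $H$ has no expansion of any order, even locally.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Let $\alpha\ge0$. Consider one of the following cases:
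\begin{itemize}
\item $\mu\ge1$ is arbitrary, $m_0=0$, and $\rho_*=\alpha+2\mu$, $s_*=\alpha+\mu-\frac12$;
\item $\mu=0$, $m_0\in\{0,1,2\}$, and $\rho_*=2\alpha+2\nu-1$, $s_*=2\alpha+\nu-\frac32$.
\end{itemize}
\begin{enumerate}
\item[(a)] If $\rho_*>2$, there is a radial $V=O(\jb x^{-\rho_*})$ with these values of $\mu,m_0$ such that $H$ has no expansion of order $\alpha$, even locally.
\item[(b)] There is a bounded, compactly supported, radial $V$ with these values of $\mu,m_0$ such that $H$ has no expansion of order $\alpha$ in $\B(s)$ for $1/2<s\le s_*$.
\end{enumerate}
In the second case the potentials are real.
\end{thm}

\begin{rem}
If $\mu+m_0>0$, the condition $s>\alpha$ in \eqref{cond} follows from the others. So for $\mu+m_0>0$ and $m_0\le2$, within the range $\rho>2$, $s>1/2$, every threshold in \eqref{cond} is sharp and fails at its endpoint.
\end{rem}

\section{Resolvent expansions at low energies}\label{s3}
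The first two subsections apply at every $k_0\ge0$. Fix non-integers $N\in(1,\rho-1)$ and $N'\in(0,N]$.

\subsection{Reduction to a finite matrix}
Let $\cA_N$ be the algebra of functions $f(k)=\int_{[0,\infty)}e^{ik\sigma}f(d\sigma)$, $\Im k\ge0$, with norm $\int(1+\sigma)^N|f|(d\sigma)$. We use the same letter for a function and its measure. Products correspond to convolutions, and integrals of measures are understood weakly. Put $L_{xy}=\jb x+\jb y$. Let $\cK$ be the space of kernels $K(k;x,y)$ of this form with
\[
\|K\|=\sup_{x\neq y}|x-y|\int(1+\sigma/L_{xy})^N|K|(d\sigma;x,y)<\infty .
\]
Thus $G\in\cK$. Let $\cU$ be the space of functions $u(k;x)$ satisfying the same bound with $y=0$. It contains the $k$-independent functions that are $O(\jb x^{-1})$.

\begin{lem}\label{prod}
If $|W(x)|\le\jb x^{-\rho}1_{|x|\ge\Lambda}$, $\Lambda\geq0$, then $\|K_1WK_2\|\le\epsilon(\Lambda)\|K_1\|\|K_2\|$, where $\epsilon(\Lambda)<\infty$ tends to $0$ as $\Lambda\to\infty$.
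\end{lem}
\begin{proof}
With $L=L_{xy}$ and $\xi$ the integration variable,
\[
1+(\sigma_1+\sigma_2)/L\le(1+\jb\xi/L)(1+\sigma_1/L_{x\xi})(1+\sigma_2/L_{\xi y}).
\]
So we must bound
\[
|x-y|\int_{|\xi|\ge\Lambda}\frac{\jb\xi^{-\rho}(1+\jb\xi/L)^N}{|x-\xi||\xi-y|}\,d\xi .
\]
On $|\xi|\le2L$ use $|x-y|\le|x-\xi|+|\xi-y|$; this part is $O(\jb\Lambda^{2-\rho})$. The rest is at most $CL^{1-N}\int_{|\xi|\ge\max(\Lambda,1)}|\xi|^{N-\rho-2}d\xi=O(\jb\Lambda^{N+1-\rho})$.
\end{proof}

The lemma with $y=0$ gives the first of the following rules, and the other two are immediate:
\begin{equation}\label{rules}
\cK\jb x^{-\rho}\cU\subset\cU,\qquad(\cU,\jb x^{-\rho}\cU)\subset\cA_N,\qquad
\|u(\cdot\,;x)\|_{\cA_{N'}}\le C_u\,w(x)\ \ (u\in\cU).
\end{equation}
Here $w(x)=\jb x^{N'}/|x|$, which lies in $L^{2,-s}$ when $s>N'+1/2$.

\begin{lem}\label{dec}
There is a row $b=(b_1,\dots,b_d)$ of $C_0^\infty$ functions such that, for $V_1=V-bb^T$, the Born series $R_1=\sum_{n\ge0}(-1)^nG(V_1G)^n$ converges in $\cK$.
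\end{lem}
\begin{proof}
Let $V_c=V1_{|x|<\Lambda}$. Tile $\R^3$ by cubes $q$ of side $h\le1$. Let $a_q\in C_0^\infty(q)$ satisfy $\int a_q=1$ and $0\le a_q\le Ch^{-3}$. Put $b_q=(\int_qV_c)^{1/2}a_q$ and $F=bb^T=\sum_q(\cdot,b_q)b_q$. Then $|F(x,x')|\le C\jb x^{-\rho}h^{-3}1_{|x-x'|\le2h}$. The average of $|x'-y|^{-1}$ over a ball centered at $x$ is at most $|x-y|^{-1}$. Hence $FK=\jb x^{-\rho}\tilde K$ with $\|\tilde K\|\le C\|K\|$. By Lemma \ref{prod}, $\|K_1V_1K_2\|\le C_0\|K_1\|\|K_2\|$ with $C_0$ independent of $\Lambda,h$. It therefore suffices to make $\|G(V_1G)^5\|<1/(2C_0)$.

Let $W=V_c-F$, so that $V_1=W+V1_{|x|\ge\Lambda}$. Then $\|G(V_1G)^5-G(WG)^5\|\le C\epsilon(\Lambda)$ uniformly in $h$. Fix $\Lambda$ large, and let $\Omega$ be the ball of radius $\Lambda+2$.

As $h\to0$, $W$ is bounded on $L^2$ and tends to $0$ weakly, as one sees on continuous functions. For real $k$ the operator $Q(k)=1_\Omega G(k)1_\Omega$ is compact, with norm $O(\jb k^{-1})$ \cite{Ag}. Dominated convergence gives $\int_\R\|QWQ\|^2dk\to0$. For $x,y\in\Omega$, the kernel $Y=G(WG)^3$ satisfies $|Y(k;x,y)|\le C_\Lambda\|QWQ\|$, and its measure is supported in $[0,4\operatorname{diam}\Omega]$. By Plancherel and Cauchy--Schwarz, the total variation of this measure tends to $0$ uniformly. So $1_\Omega Y1_\Omega\to0$ in $\cK$, and $G(WG)^5=GW(1_\Omega Y1_\Omega)WG\to0$ in $\cK$.
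\end{proof}

The kernel $R_1$ is symmetric, and is that of $(H_1-k^2)^{-1}$ for $H_1=-\Delta+V_1$. Put $T=V_1-V_1R_1V_1$. Both $V_1$ and $T$ map $\cU$ into $\jb x^{-\rho}\cU$. With $v=\jb x^{-\rho/2}$, the kernel $v(x)v(y)/|x-y|$ is Hilbert--Schmidt. Therefore
\begin{equation}\label{T}
v^{-1}T(k)v^{-1}\ \text{ is bounded on $L^2$, uniformly in }\Im k\ge0 .
\end{equation}
Define the row $\psi=R_1b\in\cU$ and the symmetric matrix $E=I+b^TR_1b\in\cA_N$. Since $H=H_1+bb^T$,
\begin{equation}\label{D}
D:=R-R_1=-\psi E^{-1}\psi^T,\qquad E^{-1}=I-b^TRb .
\end{equation}
So for $\Im k>0$, $k^2$ is an eigenvalue exactly when $E(k)$ is singular. Also $m(k_0)$ is the order of growth of $E^{-1}$ on the ray. Since $H_1b$ is bounded with compact support,
\begin{equation}\label{high}
k^2\psi=-b+R_1H_1b\in\cU,\qquad k^2(E-I)\in\cA_N .
\end{equation}

Fix $k_0\ge0$. For $c\in\C^d$ put $\phi=\psi(k_0)c=O(\jb x^{-1})$ and $g=bc-V_1\phi=O(\jb x^{-\rho-1})$, so that $\phi=G(k_0)g$. Primes refer to a second vector $c'$. Let $\delta G=G(k)-G(k_0)$.

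\begin{lem}\label{var}
We have
\begin{align}
\psi(k)c&=\phi+(1-R_1V_1)\,\delta G\,g,\label{v1}\\
c'^T(E(k)-E(k_0))c&=(g',\delta G\,g)-(\delta G\,g',T\,\delta G\,g).\label{v2}
\end{align}
The map $c\mapsto\phi$ is a bijection from $\Ker E(k_0)$ onto $\cM(k_0)$. On this kernel, $g=-V\phi$ and $c'^TE'(k_0)c=\frac i{4\pi}B_{k_0}(\phi',\phi)$.
\end{lem}
\begin{proof}
Apply $R_1=(1-R_1V_1)G$ to $bc=g+V_1\phi$ to get \eqref{v1}. Pair \eqref{v1} with $bc'$, and use $(1-V_1R_1)bc'=g'-T\,\delta G\,g'$, to get \eqref{v2}.

We have $g=bE(k_0)c-V\phi$. So $E(k_0)c=0$ implies $\phi\in\cM(k_0)$ and $c=-b^T\phi$. Conversely, let $\phi\in\cM(k_0)$. Applying $1-R_1V_1$ to $(1+GV_1)\phi=-Gbb^T\phi$ at $k_0$ gives $\phi=\psi(k_0)c$ with $c=-b^T\phi$. Then $E(k_0)c=0$.

Finally $|\delta G\,g|\le C\min(\kappa,\jb x^{-1})$, so $\|v\,\delta G\,g\|^2=o(\kappa)$ because $\rho>2$. By \eqref{T} the last term of \eqref{v2} is $o(\kappa)$. The other term is differentiated under the integral sign.
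\end{proof}

This proves Theorem \ref{res}(a).

\subsection{A calculus of expansions}
Let $I_0=\{u\in\R:1/2\le|u|\le2\}$. Let $A(I_0)$ be the algebra of restrictions to $I_0$ of functions $\int_\R e^{iu\sigma}f(d\sigma)$, with the quotient of the norm $\int(1+|\sigma|)^{N'}|f|$. It contains $C^\infty(I_0)$.

Consider functions $r$ continuous on some punctured half-disc $\{\Im k\ge0,\ 0<\kappa<\delta\}$ and holomorphic in its interior. We write $r\in\cS^a$ if
\[
|r(k)|\le C\kappa^a,\qquad\|r(k_0+\varkappa\,\cdot)\|_{A(I_0)}\le C\varkappa^a\quad(0<\varkappa<\delta/2).
\]
For $a>p$, let $\cE(p,a)$ consist of the sums $\sum_{p\le n<a}f_n(k-k_0)^n+r$ with $r\in\cS^a$. It contains every meromorphic function that is $O(\kappa^p)$. Clearly
\begin{equation}\label{mult}
\cE(p,a)\,\cE(p',a')\subset\cE\big(p+p',\min(p+a',p'+a)\big).
\end{equation}
Matrices are treated entrywise. The notation $w\cE(p,a)$, or $(w\otimes w)\cE(p,a)$, means that the coefficients and the constant $C$ are $O(w(x))$, or $O(w(x)w(y))$.

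\begin{lem}\label{calc}
\begin{enumerate}
\item[(a)] $\cA_N\subset\cE(0,N)$ and $\cU\subset w\cE(0,N')$.
\item[(b)] Let $M\in\cE(0,N)$ be a square matrix with $M^{-1}=O(\kappa^{-m})$ on the ray, where $0\le m<N$. Then $M$ is invertible in a punctured half-disc and $M^{-1}\in\cE(-m,N-2m)$.
\item[(c)] Let $M\in\cE(0,N)$ be symmetric. Then $M^{-1}=O(\kappa^{-1})$ on the ray if and only if the form $M'(k_0)$ is non-degenerate on $\Ker M(k_0)$. In that case $(k-k_0)M^{-1}$ tends to the inverse of this form.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $r_N(\zeta)=e^{i\zeta}-\sum_{n<N}(i\zeta)^n/n!$. Then $|r_N(\zeta)|\le C|\zeta|^N$ for $\Im\zeta\ge0$. Also $\|r_N(\tau\,\cdot)\|_{A(I_0)}\le C\tau^N$. For $\tau\le1$ this holds because all derivatives in $u$ are $O(\tau^N)$, and for $\tau\ge1$ it holds term by term. Integrate $r_N((k-k_0)\sigma)$ against $e^{ik_0\sigma}f(d\sigma)$. The same argument with $N'$ and \eqref{rules} gives the second inclusion.

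(b) Write $M=P+r$ with $P$ a polynomial and $r\in\cS^N$. On the ray $P=M(1-M^{-1}r)$, so $P^{-1}=O(\kappa^{-m})$ there. Since $P^{-1}$ is meromorphic, the same bound holds in a disc. Thus $P^{-1}r\in\cS^{N-m}$ is small near $k_0$, both pointwise and in $A(I_0)$. A Neumann series gives
\[
M^{-1}-P^{-1}=-P^{-1}r(1+P^{-1}r)^{-1}P^{-1}\in\cS^{N-2m}.
\]

(c) By symmetry, the form $M(k_0)$ is non-degenerate on any complement of its kernel. The Schur complement of that block is $(k-k_0)M'(k_0)|_{\Ker M(k_0)}+o(\kappa)$.
\end{proof}

\subsection{Zero singularities}
Let $k_0=0$ and $\mathcal N=\{c\in\Ker E(0):\int g=0\}$. This space corresponds to $\Ker H$. The next lemma is the reason why a zero eigenvalue costs no more decay than a zero resonance.

\begin{lem}\label{gain}
Let $c\in\mathcal N$. Then $\psi c=\phi+k\Psi$ with $\Psi\in\cU$. For any $c'$, the function $k^{-1}c'^TEc$ lies in $\cA_N$ and vanishes at $0$. If $c'\in\mathcal N$, then $k^{-2}c'^TEc$ lies in $\cA_N$ and equals $(\phi',\phi)$ at $0$.
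\end{lem}
\begin{proof}
If $\int g=0$ and $g=O(\jb x^{-\gamma})$ with $3<\gamma\ne4$, then $G(0)g=O(\jb x^{-\min(\gamma-2,2)})$. Iterating with $g=-V\phi$ gives $\phi=O(\jb x^{-2})$ and $g=O(\jb x^{-\rho-2})$.

It follows that $g=\operatorname{div}\mathbf g$ with $\mathbf g=O(\jb x^{-\rho-1})$. Indeed, $-x\int_1^\infty g(\tau x)\tau^2d\tau$ has divergence $g$ away from $0$. After cutting this field off near $0$, the error is bounded, compactly supported and of mean zero. Integration in the three coordinates successively writes it as the divergence of a bounded field with compact support.

The kernel of $4\pi\,\delta G$ is $h(r)=(e^{ikr}-1)/r$, with $r=|x-y|$. A computation gives
\begin{gather*}
\frac{h'}k=\frac ir\Big(e^{ikr}-\int_0^1e^{ik\theta r}d\theta\Big),\qquad
\frac{h'}{rk^2}=-\frac1r\int_0^1\theta e^{ik\theta r}d\theta,\\
\frac{h''}{k^2}=-\frac1r\Big(e^{ikr}-2\int_0^1\theta e^{ik\theta r}d\theta\Big).
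\end{gather*}
So $k^{-1}\nabla\delta G$ and $k^{-2}\nabla^2\delta G$ belong to $\cK$, and the first vanishes at $k=0$. By \eqref{rules}, $u=k^{-1}\delta G\,g=k^{-1}\nabla\delta G\cdot\mathbf g$ lies in $\cU$, and $u|_{k=0}=0$. The first two claims now follow from \eqref{v1} and \eqref{v2}.

For the third, $k^{-2}c'^TEc=-(\mathbf g',k^{-2}\nabla^2\delta G\,\mathbf g)-(u',Tu)\in\cA_N$. At $k=i\varepsilon$ the first term equals $k^{-2}(g',\delta G\,g)=(\phi',G(i\varepsilon)g)$, which tends to $(\phi',\phi)$ by Plancherel. The second term vanishes at $0$.
\end{proof}

\begin{prop}\label{zero}
Theorem \ref{res}(c) holds. If $m_0<\infty$ and $N>\nu$, then
\[
D\in(w\otimes w)\,\cE(-m_0,a),\qquad a=\min(N-2\nu,\,N'-\nu).
\]
\end{prop}
\begin{proof}
Split $\C^d=\mathcal C\oplus\mathcal N$. By Lemma \ref{gain}, in this splitting
\[
E=\begin{pmatrix}A&kB\\kB^T&k^2C\end{pmatrix},\qquad\psi=(\psi_{\mathcal C},\ \Phi+k\Psi).
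\]
Here $A,C\in\cE(0,N)$, $B\in\cE(1,N)$, and $\Psi\in\cU$. The row $\Phi$ is a basis of $\Ker H$, and $C(0)=\Phi^T\Phi$.

The kernel of $A(0)$ is $\mathcal C\cap\Ker E(0)$. It has dimension one if zero is a resonance, and is trivial otherwise. On it $A'(0)=\frac i{4\pi}(\int V\phi)^2\ne0$. Lemma \ref{calc} gives $A^{-1}\in\cE(-1,N-2)$, and $A^{-1}\in\cE(0,N)$ if the kernel is trivial. When $\mathcal N=0$, all claims follow from \eqref{D}, \eqref{mult} and Lemma \ref{calc}.

Suppose $\mathcal N\ne0$. By \eqref{mult}, $A^{-1}B\in\cE(0,N-1)$. Hence
\begin{align*}
S&:=C-B^TA^{-1}B\in\cE(0,N),&S(0)&=\Phi^T\Phi,\\
Z&:=\Phi+k\Psi-k\psi_{\mathcal C}A^{-1}B\in w\cE(0,\min(N,N'+1)),&Z(0)&=\Phi .
\end{align*}
The lower right block of $E^{-1}$ is $k^{-2}S^{-1}$, and the Schur complement formula gives
\begin{equation}\label{schur}
-D=\psi_{\mathcal C}A^{-1}\psi_{\mathcal C}^T+k^{-2}ZS^{-1}Z^T .
\end{equation}
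Thus $m_0\ge2$, with equality exactly when $S(0)$ is invertible. In that case $k^2D\to-\Phi S(0)^{-1}\Phi^T=-P_0$.

In general $S^{-1}=O(\kappa^{2-m_0})$ on the ray, so $S^{-1}\in\cE(2-m_0,N-2m_0+4)$. By \eqref{mult}, the last term of \eqref{schur} has remainder exponent
\[
\min(N-2m_0+2,\ N-m_0,\ N'+1-m_0)=a .
\]
The first term has remainder exponent at least $\min(N-2,N'-1)\ge a$.
\end{proof}

\section{Resolvent expansions near positive resonances}\label{s4}
\begin{prop}\label{pos}
Theorem \ref{res}(b) holds. If $k_0>0$ has order $m<N$, then
\[
D\in(w\otimes w)\,\cE(-m,a),\qquad a=\min(N-2m,\,N'-m).
\]
\end{prop}
\begin{proof}
The first claim follows from \eqref{D} and Lemmas \ref{var} and \ref{calc}(c), since $z-k_0^2\sim2k_0(k-k_0)$. For the second, $E^{-1}\in\cE(-m,N-2m)$ and $\psi\in w\cE(0,N')$. Apply \eqref{mult}.
\end{proof}

Locally, $R_1$ has a Taylor expansion with remainder $O(\kappa^N)$, by the proof of Lemma \ref{calc}(a). Theorem \ref{res}(d) follows on taking $N'=N$ close to $\rho-1$ in Propositions \ref{zero} and \ref{pos}.

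\begin{prop}\label{fin}
Assume (F) and $\rho>\max(\mu,\nu)+1$. Then $\sigma_d^+$ and the set of positive resonances are finite. For some $\theta_0\in(\pi/2,\pi)$, $\det E$ has no zeros in $\pi/2<\arg k\le\theta_0$.
\end{prop}
\begin{proof}
By the preceding proofs, $E$ is invertible in a punctured half-disc around each $k_0\ge0$. It tends to $I$ at infinity by \eqref{high}, and $\det E$ is holomorphic for $\Im k>0$. So its zeros cannot accumulate at any point of the closed first quadrant, nor at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pav}(a)]
Let $\omega=e^{-c|x|^{1/2}/2}$, $X(k)=(V/\omega)G(k)\omega$ and $d(k)=\det_2(I+X(k))$. From the kernel, $\|\partial_k^nX\|_{HS}\le C^{n+1}(n!)^2$ for $\Im k\ge0$. So $d$ is bounded, holomorphic, and smooth up to the boundary. Also $d(i\tau)\to1$ as $\tau\to\infty$. We use two facts from \cite[Ch.~9]{Si}: on bounded sets of Hilbert--Schmidt operators, $\det_2$ is Lipschitz, and $\|(I+X)^{-1}\|\le C/|\det_2(I+X)|$. Since $R=G-G\omega(I+X)^{-1}(V/\omega)G$, the order $m(k_0)$ is finite unless $d$ vanishes to infinite order at $k_0$.

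Suppose it does. Let $X_n$ be the Taylor polynomial of $X$ at $k_0$ of degree $n-1$, and let $r_n=1/(2Cn)$. On the disc $\kappa\le r_n$ we have $\|X_n\|_{HS}\le2C$. On its upper half, $\|X-X_n\|_{HS}\le C^{n+1}n!\,\kappa^n\le C2^{-n}$. So $\det_2(I+X_n)$ is bounded on the disc uniformly in $n$, and vanishes to order $n$ at $k_0$. By Schwarz's lemma it is $O(2^{-n})$ for $\kappa\le r_n/2$. The same then holds for $d$.

Therefore $\log|d(k)|\le C'-c'/\kappa$ for real $k$ near $k_0$. This is impossible, since the logarithm of a nonzero bounded holomorphic function is locally integrable on the boundary. So all orders are finite. As $\rho$ can be taken arbitrarily large, the points of positive order are isolated. They form a compact set, so there are finitely many, and (F) holds.
\end{proof}

\section{Large-time expansion of the semigroup $(e^{-itH})_{t\ge0}$}\label{s5}
Assume \eqref{cond}. It implies $\rho>\max(\mu,\nu)+1$ and $\rho>\alpha+1/2$. Take $N$ close to $\rho-1$, and $N'$ slightly below $\min(N,s-1/2)$. Then $w\in L^{2,-s}$, $N>\max(\mu,\nu)$, and
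\begin{equation}\label{choice}
\begin{gathered}
N'+\tfrac12>\alpha,\qquad\min(N-2\mu,N'-\mu)>\alpha-1,\\
\min(N-2\nu,N'-\nu)>2\alpha-2 .
\end{gathered}
\end{equation}
A kernel bounded by $w(x)w(y)$ belongs to $\B(s)$. We treat $e^{-itH_1}$ and $e^{-itH}-e^{-itH_1}$ separately.

\begin{lem}\label{reg}
Let $A_n^1$ be the Taylor coefficients of $R_1$ at $k=0$. In $\B(s)$,
\[
e^{-itH_1}=-\sum_{1\le n\le2\alpha-2}\frac{(-it)^{-1-n/2}}{\Gamma(-n/2)}A^1_n+o(t^{-\alpha}).
\]
\end{lem}
\begin{proof}
For $\tau>0$, the kernel of $e^{-\tau H_1}$ is $(4\pi\tau^3)^{-1/2}\int\sigma e^{-\sigma^2/4\tau}R_1(d\sigma;x,y)$, because both have Laplace transform $R_1(i\varepsilon)$ at $\varepsilon^2$. By analytic continuation and strong continuity this holds for $\tau=it$. For $1\le p\le N$, Taylor's formula expands this kernel with error at most
\[
Ct^{-1-p/2}\int\sigma^p|R_1|(d\sigma;x,y)\le Ct^{-1-p/2}L_{xy}^p/|x-y| .
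\]
The kernel $\jb x^{-s}L_{xy}^p|x-y|^{-1}\jb y^{-s}$ is Hilbert--Schmidt if $s>p+1/2$. If $\alpha\ge3/2$, then $N'>2\alpha-2\ge1$, and $p=N'$ proves the lemma.

For $\alpha<3/2$, take $p=1$. This gives $O(t^{-3/2})$ in $\B(s_1)$ for all $s_1>3/2$. Since $s>\alpha$, interpolation finishes the proof once $e^{-itH_1}$ is uniformly bounded on $L^2$. For this we follow Kato \cite{Ka}. Since $vGv$ is uniformly bounded, $\int\|vGf\|^2\,d(\operatorname{Re}z)\le C\|f\|^2$ on each line $\Im z=\eta>0$. By \eqref{T}, $((R_1-G)f,g)=-(TGf,Gg)$ has $L^1$ norm at most $C\|f\|\|g\|$ on these lines. Invert the Laplace transform on the line $\Im z=1/t$.
\end{proof}

By \eqref{high}, $|D|\le C|k|^{-4}w(x)w(y)$ for large $k$. We invert the Laplace transform on a line $\Im z=\eta$ with $\eta$ large, and then deform the contour using Proposition \ref{fin}. This gives
\begin{equation}\label{rep}
e^{-itH}-e^{-itH_1}=\sum_{z\in\sigma_d^+}e^{-itH}\Pi_z+\frac1{\pi i}\int_\Gamma e^{-itk^2}kD(k)\,dk .
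\end{equation}
The contour $\Gamma$ comes from infinity along $\arg k=\theta_0$ and passes above $0$ on a small arc. It then follows the positive axis, passing above each $k_j=\sqrt{\lambda_j}$ on a small semicircle.

We need an elementary estimate. Let $\varphi$ be smooth, supported in $[c,\infty)$ with $c>0$, and with all derivatives integrable. For $\tau\ge1$ and $\sigma\in\R$,
\begin{equation}\label{osc}
\Big|\int e^{-i\tau u^2+i\sigma u}\varphi(u)\,du\Big|\le C\tau^{-1/2}(\jb\sigma/\tau)^{N'} .
\end{equation}
Use van der Corput's lemma for $|\sigma|\ge c\tau$, and integrate by parts otherwise.

\begin{lem}\label{rest}
Let $r\in\cS^a$ at $k_0$. Let $\chi$ be a smooth cutoff in $\kappa$ with small support, equal to $1$ on a disc containing the small arc of $\Gamma$. Then
\[
\int_\Gamma\chi\,e^{-itk^2}k\,r(k)\,dk=\begin{cases}O(t^{-1-a/2}\log t+t^{-1/2-N'}),&k_0=0,\\O(t^{-1-a}\log t),&k_0>0,\ a\le N'-1.\end{cases}
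\]
\end{lem}
\begin{proof}
Shrink the arc to radius $\varkappa_0=t^{-1/2}$ if $k_0=0$, and $\varkappa_0=t^{-1}$ otherwise. The exponential is bounded on the arc. On the ray $\arg k=\theta_0$ it is at most $e^{-ct\kappa^2}$. So these parts, and the real part with $\kappa\le4\varkappa_0$, contribute $O(t^{-1-a/2})$, respectively $O(t^{-1-a})$.

Split the rest smoothly into dyadic pieces $k=k_0+\varkappa u$, with $u\in I_0$ and $\varkappa_0\le\varkappa\le1$. On each piece $r=\int e^{iu\sigma}f(d\sigma)$ with $\int\jb\sigma^{N'}|f|\le C\varkappa^a$. If $k_0=0$, then \eqref{osc} bounds the piece by $C\varkappa^{2+a}(t\varkappa^2)^{-1/2-N'}$. If $k_0>0$, the phase $-t(k_0+\varkappa u)^2+\sigma u$ has derivative of size $t\varkappa$ when $|\sigma|\le ct\varkappa$. So the $u$-integral is $O((\jb\sigma/t\varkappa)^{N'})$, and the piece is $O(\varkappa^{1+a}(t\varkappa)^{-N'})$. Summing over $\varkappa$ proves the lemma.
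\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert in \eqref{rep} cutoffs $\chi_0$ and $\chi_j$ at $0$ and $k_j$. Let $\chi_\infty$ be the complementary cutoff on the positive axis. All bounds below carry the factor $w(x)w(y)$. The remaining part of the ray contributes $O(e^{-ct})$.

\emph{Regular energies.} By \eqref{high}, $\det E-1$ is the Fourier transform of a function in $L^1(\R,\jb\sigma^Nd\sigma)$. Take $0\le\chi\in C_0^\infty(\R)$ positive at the real zeros of $\det E$ and vanishing on $\operatorname{supp}\chi_\infty$. Wiener's lemma for the weight $\jb\sigma^N$ applies to $|\det E|^2+\chi$, which has no zero on $\R\cup\{\infty\}$. Hence on $\operatorname{supp}\chi_\infty$, $E^{-1}$ is the Fourier transform of a measure with finite $N$-th moment. Write $kD=-k^{-3}(k^2\psi)E^{-1}(k^2\psi)^T$. By \eqref{rules}, and \eqref{osc} with $\varphi=k^{-3}\chi_\infty$, this part is $O(t^{-1/2-N'})=o(t^{-\alpha})$.

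\emph{Singular energies.} Expand $D$ by Propositions \ref{zero} and \ref{pos}. By Lemma \ref{rest} and \eqref{choice}, the remainders contribute $o(t^{-\alpha})$. For the Laurent terms, the cutoffs can be removed with an error $O(t^{-\infty})$. At $k_j$ the residue theorem gives the terms $P_{j,n}$ of \eqref{exp}. At zero, Hankel's formula gives
\[
\frac1{\pi i}\int_\Gamma\chi_0\,e^{-itk^2}k^{n+1}dk=-\frac{(-it)^{-1-n/2}}{\Gamma(-n/2)}+O(t^{-\infty}).
\]
The terms with $n>2\alpha-2$ are $o(t^{-\alpha})$. Adding Lemma \ref{reg} gives \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
For large $\Im z$, $R(1-\Pi)=i\int_0^\infty e^{itz}e^{-itH}(1-\Pi)\,dt$. Under the assumption of (a), this extends locally to $\Im z>0$ and is $O((\Im z)^{-p-1})$ for small $\Im z$. The function $R\Pi$ is holomorphic near $[0,\infty)$. On the ray, $\Im z$ is comparable to $\kappa$ if $k_0>0$, and equals $\kappa^2$ if $k_0=0$. This proves (a).

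For (b), boundedness gives $\mu\le1$ and $m_0\le2$, which is (ND) by Theorem \ref{res}. Conversely, under (ND), Theorem \ref{main} applies with $\alpha=0$ for all $\rho>2$ and $s>1/2$.
\end{proof}

\section{Counterexamples}\label{s6}
We recall the standard facts on radial potentials with $\int r|V|\,dr<\infty$ \cite[Ch.~12]{Ne}. In the channel of angular momentum $\ell$, $R(k)$ has reduced kernel
\[
\varphi_\ell(k,r_<)f_\ell(k,r_>)/J_\ell(k).
\]
Here $\varphi_\ell\sim r^{\ell+1}$ is the regular solution, $f_\ell$ is the Jost solution, and $J_\ell=f_\ell\varphi_\ell'-f_\ell'\varphi_\ell$. For $V=0$, $f_\ell$ equals $h_\ell(k,r)$. This is $e^{ikr}$ times a homogeneous polynomial of degree $\ell$ in $(k,1/r)$, normalized by $h_\ell(0,r)=r^{-\ell}$. For example, $h_0=e^{ikr}$ and $h_1=e^{ikr}(1/r-ik)$. The Volterra equation gives
\begin{equation}\label{volt}
|f_\ell-h_\ell|\le Ce^{-r\Im k}(|k|+1/r)^\ell\int_r^\infty r'|V(r')|\,dr' .
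\end{equation}
The functions $f_\ell,J_\ell$ are holomorphic in $V$ and continuous in $\Im k\ge0$. They are entire in $k$ if $V$ has compact support. The function $J_0$ is $C^n$ near $k=1$ if $\int r^n|V|\,dr<\infty$. The first variation is $\delta J_\ell=\int\varphi_\ell f_\ell\,\delta V\,dr$.

We have $m(k_0)=0$ exactly when all $J_\ell(k_0)\ne0$. If only one $J_\ell$ vanishes at $k_0$, then $m(k_0)$ is the order of growth of $1/J_\ell$. Regularity is an open condition in $(k,V)$, also on any sum of channels, and it holds for large $k$. This follows from norm continuity of the Birman--Schwinger operator.

\subsection{Positive resonances of prescribed order}
\begin{lem}\label{jet}
For each $\mu\ge1$ there is a bounded radial $V$ with compact support such that $J_0$ vanishes at $1$ to order exactly $\mu$. For each $0<\beta<1/2$ there is a radial $V=O(e^{-cr^\beta})$ such that $J_0$ vanishes at $1$ to infinite order.
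\end{lem}
\begin{proof}
\emph{A simple starting point.} Take a smooth $u$ without zeros in $r>0$, equal to $\sin r$ near $0$ and to $e^{ir}$ for $r\ge1$ (compare \cite{Wa1}). The potential $V_0=1+u''/u$ has compact support, and its Jost function $J=J_0$ satisfies $J(1)=0$. For $r\ge1$,
\[
2ik\varphi_0=J(-k)e^{ikr}-J(k)e^{-ikr},
\]
so $J(-1)\ne0$.

\emph{An algebra of Taylor series.} Let $\mathfrak B$ consist of the formal Taylor series at $\zeta=0$ of the functions $\hat f(\zeta)=\int e^{2i\zeta x}f(dx)$, where $f$ is a measure on $[0,\infty)$ with $\int e^{x^\beta}|f|<\infty$. With the quotient norm it is a Banach algebra, and $\|e^{2i\zeta x}\|\le e^{x^\beta}$. Let $\mathcal X$ be the space of functions $y$ supported in $[1,\infty)$ with $e^{x^\beta}y\in L^1\cap L^\infty$.

We use a Stieltjes-type function. For $\beta<\beta'<1/2$, the function
\[
\Theta(\xi)=\exp\big(-(1-\xi)^{\beta'}-(1-\xi)^{-\beta'}\big)
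\]
decays like $e^{-c|\xi|^{\beta'}}$ in $\C\setminus[1,\infty)$ and is flat at $\xi=1$. Put $\vartheta(x)=(\Theta(x+i0)-\Theta(x-i0))/(2\pi ix\Theta(0))$. Then $\vartheta,\vartheta'\in\mathcal X$, and $\int x^n\vartheta\,dx=\delta_{n0}$ by the residue theorem. So $\hat\vartheta=1$ in $\mathfrak B$, and $\zeta=\frac i2\widehat{\vartheta'}$ belongs to $\mathfrak B$. The map $y\mapsto\hat y$ sends $\mathcal X$ onto $\mathfrak B$, since $\vartheta*f\in\mathcal X$ has the same series as $f$.

For the first statement of the lemma, use instead $\mathfrak B=\C[\zeta]/(\zeta^{\mu+1})$ and $\mathcal X=L^\infty(1,2)$. The same properties hold, with $\|e^{2i\zeta x}\|\le Ce^{x^\beta}$.

\emph{Perturbation.} Let $W(r)=L^{-2}e^{-2ir}y(r/L)$ with $y\in\mathcal X$, and let $k=1+\zeta/L$. Write the Jost solution of $V_0+W$ as $e^{ikr}n(k,r)$. For $r\geq1$,
\[
n(k,r)=1+\int_r^\infty\frac{e^{2ik(r'-r)}-1}{2ik}W(r')n(k,r')\,dr' .
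\]
In $\mathfrak B$ the fraction has norm at most $Ce^{(r'/L)^\beta}$, and $\int e^{(r/L)^\beta}|W|\,dr=O(1/L)$. So iteration gives $n=1+O(1/L)$ in $\mathfrak B$, uniformly in $r\geq1$. The Wronskian identity for the Jost function $J_W$ of $V_0+W$ reads
\[
LJ_W(k)=LJ(k)+\frac1{2ik}\int y(x)\big(J(-k)e^{2i\zeta x}-J(k)e^{-2iLx}\big)n(k,Lx)\,dx .
\]
A function holomorphic near $k=1$ differs from its value at $1$ by $O(1/L)$ in $\mathfrak B$. Hence the holomorphic maps $y\mapsto LJ_W\in\mathfrak B$ converge, uniformly on bounded sets, to
\[
y\mapsto J'(1)\zeta+\frac{J(-1)}{2i}\,\hat y .
\]
By Cauchy's estimates their derivatives converge as well. The limit is affine and onto. By the surjective mapping theorem \cite{Gr}, any given element of $\mathfrak B$ equals $LJ_W$ for some $y$, once $L$ is large. Choose the element $\zeta^\mu$ in the first case and $0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pav}(b)]
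The second potential of Lemma \ref{jet} has $m(1)=\infty$. A local expansion of order $\alpha\ge0$ would make $R$ the sum of a function meromorphic near $z=1$ and a term $O((\Im z)^{-1})$. Then $m(1)$ would be finite.
\end{proof}

\begin{lem}\label{base}
Let $(k_0,m,\ell)$ be one of $(1,\mu,0)$ with $\mu\geq1$, $(0,0,0)$, $(0,1,0)$, $(0,2,1)$. There is a bounded, compactly supported, radial $V_0$ with $m(k_0)=m$, and with $J_{\ell'}(k)\neq0$ for all $k\ge0$ and $(\ell',k)\ne(\ell,k_0)$. It is real if $k_0=0$.
\end{lem}
\begin{proof}
For $k_0=0$ take $V_0=-\gamma1_{r<1}$ with $\gamma=0$, $\pi^2/4$, $\pi^2$ respectively. Real potentials have no positive resonances \cite{Ag}, and Theorem \ref{res} gives the orders.

For $k_0=1$ start from Lemma \ref{jet}. Perturb by potentials supported in an interval $I$ beyond the support. The differentials of the first $\mu$ Taylor coefficients of $J_0$ at $1$ span the same space as the functionals $\int_Ir^je^{2ir}\delta V\,dr$, $j<\mu$. These are independent, so the vanishing of those coefficients defines a complex manifold.

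By Theorem \ref{pav}(a) there are finitely many other pairs $(\ell',k_1)$, $k_1\ge0$, with $J_{\ell'}(k_1)=0$. For each of them, $\delta J_{\ell'}(k_1)$ is a nonzero multiple of $\int_Ih_{\ell'}(k_1,r)^2\delta V\,dr$, which is not in that span. So there is a holomorphic disc $\tau\mapsto V_\tau$ in the manifold with $\partial_\tau J_{\ell'}(k_1)\ne0$ at $\tau=0$ for all these pairs. Near each $k_1$, the zero set of $J_{\ell'}$ is a holomorphic graph $\tau=\tau(k)$. Hence real zeros near $k_1$ occur only for $\tau$ in a null set. Take a small $\tau$ outside these null sets. By openness, no new real zeros appear.
\end{proof}

\subsection{Optimality of the exponents}
Fix $(k_0,m,\ell)$ and $V_0$ as in Lemma \ref{base}. Put $a=\alpha-1$ if $k_0=1$, and $a=2\alpha-2$ if $k_0=0$. In each case
\begin{equation}\label{thr}
a+2m=\rho_*-1+2\ell=:\gamma,\qquad a+m=s_*-\tfrac12+\ell .
\end{equation}

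Let $\mathcal Z_p$ be the class of functions holomorphic in the sector $|\arg(k-k_0)-\pi/4|<\pi/8$, $\kappa$ small, such that $\partial_k^nu=o(\kappa^{p-n})$ for all large $n$. Multiplication by $(k-k_0)^m$ maps $\mathcal Z_p$ into $\mathcal Z_{p+m}$. Let $p>0$. By integration, $\partial^ju=o(\kappa^{p-j})$ for $j>p$, and $\partial^ju=O(1+\kappa^{p'-j})$ for all $j$ and all $p'<p$. By the Leibniz and chain rules, $\mathcal Z_p$ is then an algebra of functions continuous at $k_0$. It contains $1/u$ whenever $u\in\mathcal Z_p$ and $u(k_0)\ne0$.

Suppose that $m(k_0)=m$ and that $H$ has an expansion of order $\alpha$. The Laplace transforms of its terms over $t\geq1$ are meromorphic in $k$ near $k_0$. The transform of the remainder has $n$-th derivative $o((\Im z)^{\alpha-1-n})$ in $z$ for large $n$, so it lies in $\mathcal Z_a$. If $a+m>0$, we conclude that
\begin{equation}\label{Z}
(k-k_0)^mR(k)\in\mathcal Z_{a+m}
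\end{equation}
in the topology of the expansion. Indeed, the left side is locally bounded on the ray, so its meromorphic part has no pole.

Below, $\eta$ is a test function in the channel $\ell$ with reduced profile supported in $(0,r_0)$ and $\int\eta\,\varphi_\ell(k_0,\cdot)\ne0$. The radius $r_0$ is small, with $\varphi_\ell(k_0,r_0)f_\ell(k_0,r_0)\ne0$ for $V_0$. Put $\zeta_0=e^{i\pi/4}$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Take $V=V_0$. We may assume $s_*>1/2$, so $a+m>0$. For large $r$, the reduced profile of $(k-k_0)^mR\eta$ is $q(k)h_\ell(k,r)$, with $q$ holomorphic and $q(k_0)\ne0$. At $k=k_0+\zeta_0/L$ and $r=Lx$, $1\le x\le2$, its $n$-th derivative in $k$ is
\[
L^{n-\ell}e^{ik_0r}\big(q(k_0)\partial_\zeta^nh_\ell(\zeta_0,x)+o(1)\big).
\]
So the norm of this derivative in $L^{2,-s}$ is at least $cL^{n-\ell+1/2-s}$. By \eqref{Z} it must be $o(L^{n-a-m})$. By \eqref{thr} this forces $s>s_*$.
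\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
\emph{First step: keeping the order.} Choose $\rho'<\rho_*$ with $\rho'>\max(2,\mu+1)$. Consider radial $W$, supported far out and small in the norm $\sup\jb r^{\rho'}|W|$. Take $W$ real if $k_0=0$. We impose the vanishing of the first $\mu$ Taylor coefficients of $J_0$ at $1$ if $k_0=1$, and $J_\ell(0)=0$ if $k_0=0$ and $m\ge1$. As in Lemma \ref{base}, these conditions have independent differentials on a fixed interval $I$ beyond the support of $V_0$. The implicit function theorem gives a bounded correction $c(W)$, supported in $I$ and continuous in $W$, with $c(0)=0$, such that
\[
V(W)=V_0+W+c(W)
\]
satisfies them. The correction is real if $k_0=0$. Then $V(W)$ has order $m$ at $k_0$ and no other real singularity. For $k_0=1$ this follows from openness and the $C^\mu$ dependence of $J_0$. For $k_0=0$ it follows from openness and Theorem \ref{res}, because $V(W)$ is real.

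\emph{Second step: a necessary condition.} Let
\[
e(k;V)=\frac{J_\ell(k)}{\varphi_\ell(k,r_0)f_\ell(k,r_0)} .
\]
The kernel formula gives $(R\eta,\eta)=d(k)+q(k)^2/e(k)$, with $d,q$ holomorphic near $k_0$ and $q(k_0)\ne0$. We have $a+m=\gamma-m>0$. If $V(W)$ had a local expansion of order $\alpha$, then \eqref{Z} would give $u=(k-k_0)^m/e\in\mathcal Z_{a+m}$. Moreover $u(k_0)\ne0$, by the first step and the leading coefficients in Theorem \ref{res}. Hence $e=(k-k_0)^m/u\in\mathcal Z_\gamma$. It remains to find $W=O(r^{-\rho_*})$ with $e(\cdot\,;V(W))\notin\mathcal Z_\gamma$.

\emph{Third step: one bump.} Fix an integer $n>\gamma$. Choose a bounded real $y$, supported in $[1,2]$, such that $Y(\zeta)=\int y(x)h_\ell(\zeta,x)^2dx$ satisfies $Y^{(n)}(\zeta_0)\ne0$. Put $W_L(r)=L^{-\rho_*}e^{-2ik_0r}y(r/L)$.

Let $\tilde V$ be close to $V_0$, equal to it on $(0,r_0)$, and supported in a fixed compact set. Write $f,f^L$ for the Jost solutions of $\tilde V$ and $\tilde V+W_L$. The Wronskian identity gives
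\[
e(k;\tilde V+W_L)-e(k;\tilde V)=\frac{\int W_Lff^L\,dr}{f(k,r_0)f^L(k,r_0)} .
\]
Let $k=k_0+\zeta/L$ with $\zeta$ near $\zeta_0$, and note that $\int r|W_L|\,dr\to0$. By \eqref{volt} and homogeneity, the right side is
\[
L^{-\gamma}f(k_0,r_0)^{-2}\big(Y(\zeta)+o(1)\big)
\]
as $L\to\infty$. The function $e(k;\tilde V)$ is holomorphic and bounded on a fixed disc around $k_0$. By Cauchy's formula, for large $L$,
\begin{equation}\label{low}
|\partial_k^ne(k_0+\zeta_0/L;\tilde V+W_L)|\ge2c_0L^{n-\gamma}.
\end{equation}
The constant $c_0>0$ does not depend on $\tilde V$ or on its support. How large $L$ must be depends only on the support.

\emph{Fourth step: infinitely many bumps.} Choose $L_1\ll L_2\ll\cdots$ inductively, and let $W^j=W_{L_1}+\dots+W_{L_j}$. The potential $\tilde V=V(W^j)-W_{L_j}$ has support independent of $L_j$. So \eqref{low} holds for $V(W^j)$ at $L=L_j$, if $L_j$ is large. At the fixed point $k_0+\zeta_0/L_j$, the quantity $\partial_k^ne$ is continuous in $W$. The later bumps are arbitrarily small in the norm with exponent $\rho'$. So they can be chosen to preserve the lower bound $c_0L_j^{n-\gamma}$. The supports are disjoint, hence $W=\sum_jW_{L_j}$ is $O(r^{-\rho_*})$. For this $W$, $e(\cdot\,;V(W))\notin\mathcal Z_\gamma$.
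\end{proof}

\end{document}
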